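\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}[theorem]{Note}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\bfk{\mathbf{k}}
\def\bfx{\mathbf{x}}
\def\bmu{\boldsymbol{\mu}}
\def\phi{\varphi}

\title{Elementary methods for unique continuation and obstruction to integrability in difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Costin and Kruskal that a Borel summed nonresonant transseries is determined by its values at the large integers. The terms are removed one at a time by first order difference operators, so they need not be sorted by size and no determinant appears.

The dichotomy for first order autonomous equations is also reproved, from a single local inequality. The equations with the Painlev\'e property are found by Liouville's theorem in place of Picard's, and the singularity barrier of the conserved quantity is obtained by connectedness in place of the density of repelling periodic points.
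\end{abstract}

\section{Introduction and main results}

The Painlev\'e test examines the singularities of solutions in the complex plane. The solution of a difference equation is only a sequence, so before the test can be applied one of its many analytic interpolations has to be singled out. Costin and Kruskal \cite{CK} do this by Borel summation of transseries. Their main theorem (Theorem~\ref{T0} below) says that the resulting continuation is unique. They go on to show that a first order autonomous equation passes the test only if it is linear fractional (Theorem~\ref{T1}), and that for nonlinear polynomial equations the conserved quantity has a singularity barrier (Theorem~\ref{T2}).

We give simpler proofs of these three theorems. No result of \cite{CK} is used. The proofs are compared with the earlier ones in \S\ref{remarks}. The applications to the logistic map in \cite{CK} are not treated here.

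\subsection{Setting}

The systems considered in \cite{CK} are
\begin{equation}\label{system}
\bfx(n+1)=\hat\Lambda\Big(I+\frac1n\hat A\Big)\bfx(n)+\mathbf g(n,\bfx(n)).
\end{equation}
The constant matrices $\hat\Lambda$ and $\hat A$ have eigenvalues $e^{-\mu_j}$ and $a_j$. The function $\mathbf g$ is a convergent power series in $\bfx$ with coefficients analytic at $n=\infty$, those of degree at most one being $O(n^{-2})$. Small solutions involve only the decaying exponentials. These are numbered $1,\dots,l$ and are assumed nonresonant:
\begin{equation}\label{nonres}
\Re\mu_j>0\quad(1\le j\le l),\qquad
\bfk\cdot\bmu\notin2\pi i\ZZ\quad(\bfk\in\ZZ^l\setminus\{0\}).
\end{equation}
We write $\NN=\{0,1,2,\dots\}$ and $|\bfk|=k_1+\dots+k_l$. By (\ref{nonres}), the numbers $e^{-\bfk\cdot\bmu}$, $\bfk\in\NN^l$, are distinct.

\subsection{Transseries and their Borel sums}

A Borel summed transseries is a series
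\begin{equation}\label{sum}
\bfx(t)=\sum_{\bfk\in\NN^l}\mathbf u_\bfk(t),\qquad
\mathbf u_\bfk(t)=\mathbf C^\bfk e^{-\bfk\cdot\bmu t}\,t^{\bfk\cdot\mathbf a}\,\bfx_\bfk(t),
\end{equation}
where $\mathbf C\in\CC^l$ and, for some constants $K,A,\nu>0$,
\begin{equation}\label{borel}
\bfx_\bfk(t)=\int_0^\infty e^{-tp}\,\mathbf X_\bfk(p)\,dp,\qquad
|\mathbf X_\bfk(p)|\le KA^{-|\bfk|}e^{\nu|p|}.
\end{equation}
The Borel transforms $\mathbf X_\bfk$ are analytic in a sectorial neighborhood of $[0,\infty)$, the origin included, as in \cite[\S3.1]{CK}. Each $\mathbf u_\bfk$ is analytic for $\Re t>\nu$.

The existence of solutions of (\ref{system}) of this form is due to Braaksma \cite{Braaksma}, in the framework of \'Ecalle \cite{Ecalle}. The continuation of such a solution is obtained by letting $t$ be complex in (\ref{sum}).

\subsection{Uniqueness of the continuation}

\begin{theorem}[{cf. \cite[\S1.3]{CK}}]\label{T0}
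Assume (\ref{nonres})--(\ref{borel}). If $\bfx(n)=0$ for all large $n\in\NN$, then every $\mathbf u_\bfk$ vanishes identically, and so $\bfx(t)=0$ throughout the half plane $\Re t>\nu$.

More generally, if $r>0$ and $\bfx(n)=O(r^n)$ as $n\to\infty$ in $\NN$, then $\mathbf u_\bfk\equiv0$ whenever $|e^{-\bfk\cdot\bmu}|>r$.
\end{theorem}

\noindent See \S\ref{PT0} for the proof.

\begin{Note}
The function $\bfx$ is not required to solve (\ref{system}). The difference of two sums (\ref{sum}) with the same $\bmu$ and $\mathbf a$ is again such a sum: absorb $\mathbf C^\bfk$ into $\mathbf X_\bfk$ and adjust $K,A,\nu$. Thus two sums which agree at the large integers agree term by term.
\end{Note}

\subsection{First order autonomous equations}\label{first}

Let $\mathcal M$ be the class of functions that are single valued and analytic outside some closed countable subset of $\CC$. Consider
\begin{equation}\label{auto}
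x_{n+1}=G(x_n),
\end{equation}
where
\begin{equation}\label{hyp}
G\in\mathcal M\text{ is analytic at }0,\qquad G(0)=0,\qquad a=G'(0),\quad 0<|a|<1.
\end{equation}
These are the standing assumptions on the fixed point in \cite[\S3.2]{CK}. The condition $a\ne0$ is needed for the following definitions.

Near the origin there is an analytic function $Q$ with $Q(0)=0$, $Q'(0)=1$ and $Q\circ G=aQ$ (see \S\ref{local}). Thus $a^{-n}Q(x_n)$ is a conserved quantity. If $\phi$ is the local inverse of $Q$, the solutions tending to zero are $x_n=\phi(Ca^n)$ for large $n$. The Taylor series of $\phi$ presents them as convergent transseries, whose continuations are
\begin{equation}\label{cont}
x(t)=\phi(Ca^t),\qquad a^t=e^{t\ln a}.
\end{equation}

\subsection{Classification with respect to integrability}\label{class}

In \cite{CK} an equation has the \emph{Painlev\'e property} if its solutions are sums of transseries whose continuations have only isolated singularities on a Riemann surface common to all of them. This surface is defined by the fixed singularities, and branch points do not count as isolated.

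Equation (\ref{auto}) has no fixed singularities, since (\ref{cont}) is analytic in any prescribed disk when $C$ is small. The common surface is therefore $\CC$. The property then says that each solution continues to a single valued analytic function outside a closed discrete set, which may depend on the solution.

\begin{theorem}[{\cite[\S1.8]{CK}}]\label{T1}
Under (\ref{hyp}), equation (\ref{auto}) has the Painlev\'e property if and only if
\begin{equation}\label{mob}
G(z)=\frac{az}{1+bz}\qquad\text{for some }b\in\CC.
\end{equation}
\end{theorem}

\noindent See \S\ref{PT1} for the proof.

\subsection{Barriers of singularities}

The definition of the Fatou set is recalled in the Appendix.

\begin{theorem}[{cf. \cite[\S1.9]{CK}}]\label{T2}
Let $G$ be a nonlinear polynomial satisfying (\ref{hyp}), and let $\mathcal K$ be the component of its Fatou set containing $0$. Then $\mathcal K$ is bounded and simply connected, $Q$ extends analytically to $\mathcal K$, and $\partial\mathcal K$ is a singularity barrier of $Q$.

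In fact, $Q$ is unbounded on every connected subset of $\mathcal K$ whose closure meets $\partial\mathcal K$.
\end{theorem}

\noindent See \S\ref{PT2} for the proof.

\section{General remarks on earlier work}\label{remarks}

The three theorems were announced in \cite{MKP} and proved in \cite{CK}, and we know of no later simplification. A different discrete analog of the Painlev\'e property, based on the growth of meromorphic solutions, is due to Ablowitz, Halburd and Herbst \cite{AHH}. The continuation and branching of solutions of first order equations have recently been studied in \cite{HKLM}.

Theorem~\ref{T0} resembles Carlson's theorem. That theorem does not apply in general, because for nonreal $\bmu$ the functions $e^{-\bfk\cdot\bmu t}$ have arbitrarily large exponential type on vertical lines. The proof in \cite{CK} finds the leading behavior of $\bfx$. It sorts the indices into levels of equal exponential size, rearranges the series by levels to estimate the remainder, and sorts the top level again by the power of $t$. It then rules out cancellation among the surviving terms by estimating a Vandermonde determinant and its minors.

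We keep two ingredients of that proof, the geometric majorant and the first term of Watson's lemma. The rest is replaced by the short induction in Lemma~\ref{elim}. Its device is that of the Dedekind--Artin proof of the independence of characters \cite{Artin}, with a variable coefficient as in reduction of order. Ratio limits are the subject of the Poincar\'e--Perron theory of linear recurrences \cite[Ch.~8]{Elaydi}, and no novelty is claimed for the statement of the lemma.

For Theorem~\ref{T1}, the argument in \cite{CK} transfers the problem to $\phi$. It shows that a $\phi$ which is not linear fractional takes some value twice, distinguishing cases according to its singularities and using Picard's big theorem. Iterating the equation until the fixed point is near then gives a contradiction. We borrow this last idea, but use it to bound $|x(t)|$ from below. Passing to the reciprocal, as in the usual proof of the Casorati--Weierstrass theorem, we find the solution itself from Liouville's theorem.

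For Theorem~\ref{T2}, the barrier is derived in \cite{CK} from the theorem of Fatou and Julia that repelling periodic points are dense in the Julia set. Our proof needs neither this theorem nor Montel's theorem on omitted values. The function $Q$ is due to Koenigs \cite{Koenigs}, and its extension to the basin of attraction is classical \cite[\S8]{Milnor}. Both constructions are included for completeness.

\section{Proofs}

\subsection{Proof of Theorem~\ref{T0}}\label{PT0}

\subsubsection{Outline}

Say that a sequence $v$ \emph{has ratio} $\lambda\in\CC$ if $v(n)\ne0$ for large $n$ and $v(n+1)/v(n)\to\lambda$. Each nonzero term of (\ref{sum}) has a ratio. A finite sum of sequences with distinct ratios cannot decay at a faster exponential rate than any of its terms. We apply this to a truncation of (\ref{sum}).

The hypotheses hold for each component of $\bfx$, so we may assume that $\bfx=x$ is scalar.

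\subsubsection{Preparatory results}

\begin{Lemma}\label{ratio}
If $u_\bfk\not\equiv0$, then the sequence $u_\bfk(n)$ has ratio $e^{-\bfk\cdot\bmu}$.
\end{Lemma}

\begin{proof}
We have $\mathbf C^\bfk\ne0$ and $X_\bfk\not\equiv0$. By analyticity, $X_\bfk(p)=p^LY(p)$ with $L\in\NN$ and $Y(0)\ne0$, where $Y$ is continuous and $O(e^{\nu p})$ on $[0,\infty)$. Dominated convergence gives
\[
n^{L+1}x_\bfk(n)=\int_0^\infty e^{-s}s^L\,Y(s/n)\,ds\longrightarrow L!\,Y(0)\ne0.
\]
Hence $x_\bfk(n)$ has ratio $1$. So does $n^{\bfk\cdot\mathbf a}$, and the claim follows.
\end{proof}

\begin{Lemma}\label{elim}
Let $v_1,\dots,v_d$ have distinct ratios $\lambda_1,\dots,\lambda_d$, and let $r>0$. If $v_1(n)+\dots+v_d(n)=O(r^n)$, then $|\lambda_j|\le r$ for every $j$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $j=1$. We use induction on $d$. The case $d=1$ follows from $|v_1(n)|^{1/n}\to|\lambda_1|$. For $d>1$ and large $n$, put
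\[
q_j(n)=\frac{v_j(n+1)}{v_j(n)},\qquad (Tv)(n)=v(n+1)-q_d(n)v(n).
\]
Then $Tv_j=(q_j-q_d)v_j$. Thus $Tv_d=0$, while for $j<d$ the sequence $Tv_j$ still has ratio $\lambda_j$, because $q_j-q_d$ has a nonzero limit. Since $q_d$ is bounded, applying $T$ to the hypothesis gives $Tv_1+\dots+Tv_{d-1}=O(r^n)$. By induction, $|\lambda_1|\le r$.
\end{proof}

\subsubsection{Completion of the proof}

Fix $\theta<1$ larger than all the $|e^{-\mu_j}|$. For large $n$ we have $|x_\bfk(n)|\le KA^{-|\bfk|}$ for all $\bfk$, by (\ref{borel}), and
\[
w(n):=A^{-1}\sum_{j=1}^l\big|C_je^{-\mu_jn}n^{a_j}\big|\le\theta^n\le\tfrac12.
\]
Expanding the powers of $w(n)$, we get for every $N$
\begin{equation}\label{tail}
\sum_{|\bfk|\ge N}|u_\bfk(n)|\le K\sum_{s\ge N}w(n)^s\le2K\theta^{Nn}.
\end{equation}

Suppose that $x(n)=O(r^n)$ and $u_{\mathbf h}\not\equiv0$. Choose $N>|\mathbf h|$ with $\theta^N\le r$. By (\ref{tail}),
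\[
\sum_{|\bfk|<N}u_\bfk(n)=O(r^n).
\]
By Lemma~\ref{ratio} and (\ref{nonres}), the nonzero terms of this finite sum have distinct ratios. Lemma~\ref{elim} gives $|e^{-\mathbf h\cdot\bmu}|\le r$, which proves the second assertion of the theorem. If $x(n)=0$ for large $n$, that assertion applies with every $r>0$, and so all terms vanish.\qed

\subsection{Remarks on first order equations}\label{local}

Assume (\ref{hyp}), fix $\kappa\in(|a|,1)$, and write $G(z)=az\,g(z)$, so that $g(z)=1+O(z)$. In a small disk about $0$ we have $|G(z)|\le\kappa|z|$, and hence $g(G^{\circ n}(z))=1+O(\kappa^n)$ uniformly. The product
\[
Q(z)=z\prod_{n\ge0}g\big(G^{\circ n}(z)\big)
\]
is therefore analytic there, with $Q(0)=0$, $Q'(0)=1$ and $Q\circ G=aQ$. We fix a smaller disk $D=\{|z|<\rho\}$ such that, on $\overline D$,
\begin{equation}\label{key}
|G(z)|\le\kappa|z|,\qquad Q(G(z))=aQ(z),\qquad \tfrac12|z|\le|Q(z)|\le2|z|.
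\end{equation}
The upper bound on $|Q|$ will give Theorem~\ref{T1}, and the lower bound Theorem~\ref{T2}.

\subsection{Proof of Theorem~\ref{T1}}\label{PT1}

\subsubsection{The ``if'' part}

For $G$ as in (\ref{mob}), $y_n=1/x_n$ satisfies $y_{n+1}=(y_n+b)/a$. The nonzero solutions are thus the values at the integers of
\[
x(t)=\Big(\gamma a^{-t}+\frac b{a-1}\Big)^{-1},
\]
with $\gamma$ constant. Each of these is constant or a convergent power series in $a^t$ for small $|a^t|$, and each is meromorphic in $\CC$.

\subsubsection{The ``only if'' part}

Fix $C\ne0$. Take $\epsilon>0$ so small that on $|z|\le\epsilon$ the function $\phi$ is analytic, has values in $D$, and satisfies $Q(\phi(z))=z$ and $\phi(az)=G(\phi(z))$. Then $x(t)=\phi(Ca^t)$ is analytic in the half plane $H=\{t:|Ca^t|<\epsilon\}$. By hypothesis it extends analytically to $\CC\setminus Z$, where $Z$ is closed, discrete and disjoint from $H$. We claim that
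\begin{equation}\label{lower}
|x(t)|\ge\min\big\{\rho,\tfrac12|Ca^t|\big\}\qquad(t\notin Z).
\end{equation}

Let $G$ be analytic outside the closed countable set $E$. Being nonconstant, $x$ takes each value at most countably often, so the closed set $B=Z\cup x^{-1}(E)$ is countable. The identity $x(t+1)=G(x(t))$ holds in $H$. It therefore holds in the complement of $B\cup(Z-1)$, which is open and connected (see the Appendix). Hence, for $t$ outside the countable set $\bigcup_{n\ge0}(B-n)$, we have $x(t+n)=G^{\circ n}(x(t))$ for all $n\in\NN$.

Take such a $t$ with $|x(t)|<\rho$, and choose $n$ with $t+n\in H$. By (\ref{key}),
\[
a^nQ(x(t))=Q(x(t+n))=Ca^{t+n},
\]
so $|Ca^t|=|Q(x(t))|\le2|x(t)|$. This proves (\ref{lower}) outside a countable set, and by continuity for all $t\notin Z$.

Now consider
\[
f(t)=\frac1{x(t)}-\frac1{Ca^t}.
\]
By (\ref{lower}), $f$ is analytic in $\CC\setminus Z$ and bounded outside $H$. It is also bounded in $H$, because $1/\phi(z)-1/z$ is analytic on $|z|\le\epsilon$. The points of $Z$ are thus removable, and by Liouville's theorem $f$ is a constant $c$.

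It follows that $1/Q(z)=1/z-c$ near $0$. The relation $Q\circ G=aQ$ becomes
\[
\frac1{G(z)}-c=\frac1a\Big(\frac1z-c\Big),
\]
which is (\ref{mob}) with $b=(a-1)c$. This holds near $0$, and hence on the connected set $\CC\setminus E$.\qed

\subsection{Proof of Theorem~\ref{T2}}\label{PT2}

\subsubsection{The domain of $Q$}

By (\ref{key}), the open sets $U_n=\{z\in\CC:G^{\circ n}(z)\in D\}$ increase with $n$, and $\overline D\subset U_1$. Let $U$ be their union. The functions $a^{-n}Q\circ G^{\circ n}$ on $U_n$ are compatible, again by (\ref{key}). They extend $Q$ analytically to $U$, with $Q\circ G=aQ$ there.

The iterates of $G$ tend to zero uniformly on each $U_n$, so $U$ lies in the Fatou set. Conversely, the iterates form a normal family on $\mathcal K$, and every limit function vanishes on $D$, hence on $\mathcal K$. So $\mathcal K\subset U$. Thus $\mathcal K$ is a component of the open set $U$, and
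\begin{equation}\label{bdry}
\partial\mathcal K\cap U=\emptyset.
\end{equation}

The set $U$ is bounded, since $|G(z)|>2|z|$ for large $|z|$. A Jordan curve in $\mathcal K$ lies in some $U_n$. By the maximum principle its interior also lies in $U_n$, and hence in $\mathcal K$. So $\mathcal K$ is simply connected.

\subsubsection{The barrier}

Let $V\subset\mathcal K$ be connected and nonempty, with $|Q|\le M$ on $V$. Choose $n$ so large that $G^{\circ n}(V)$ meets $D$ and $|a|^nM<\rho/2$. Then $|Q|<\rho/2$ on the connected set $G^{\circ n}(V)$, whereas $|Q|\ge\rho/2$ on $\partial D$ by (\ref{key}). Therefore $G^{\circ n}(V)\subset D$. By continuity $G^{\circ n}(\overline V)\subset\overline D$, so $\overline V\subset U_{n+1}$. By (\ref{bdry}), $\overline V$ does not meet $\partial\mathcal K$. This proves the last assertion of the theorem.

Finally, suppose that a function analytic in a disk $\Delta$ meeting $\partial\mathcal K$ agrees with $Q$ near some $z_0\in\Delta\cap\mathcal K$. Follow a segment in $\Delta$ from $z_0$ to a point of $\partial\mathcal K$, and let $z_1$ be its first point on $\partial\mathcal K$. The two functions agree on $V=[z_0,z_1)$, so $Q$ is bounded on $V$, contrary to what was just proved. Hence $Q$ cannot be continued across any point of $\partial\mathcal K$.\qed

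\appendix
\section{Standard notions and results used in the proofs}

The \emph{Fatou set} of a polynomial $G$ is the largest open subset of the Riemann sphere on which the iterates $G^{\circ n}$ are equicontinuous in the chordal metric. By the Arzel\`a--Ascoli theorem they form a normal family there. That is, on each component every sequence of iterates has a subsequence converging locally uniformly to a meromorphic function or to $\infty$.

The complement of a countable subset of $\CC$ is dense and connected. For connectedness, note that any two of its points are joined by uncountably many circular arcs which are disjoint except at their ends, and one of these avoids the countable set.

The other tools are dominated convergence, the identity theorem, the local inverse function theorem, the maximum principle, Riemann's theorem on removable singularities and Liouville's theorem, all in their usual forms \cite{Rudin}.

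\end{document}
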